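\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Strongly Interacting Dilute Bosons in an Artificial Staggered Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bose-Hubbard model with staggered flux $\phi$ is studied at low density $\rho$ for arbitrary repulsion $U$, including hard cores. In the thermodynamic limit, its ground-state energy per site is proved to equal that of a flux-free Bose-Hubbard model up to $O(\rho^{2+c})$, with $c>0$, and hence to all orders in the small parameter $1/|\ln\rho|$ of the two-dimensional gas. The equivalent model has hopping $J\cos(\phi/4)$ and a renormalized repulsion, which is obtained in closed form. The error is uniform in $U$ and in $|\phi|\le\pi$, including the point $\phi=\pi$ where two band minima compete. As a consequence, the change from the uniform to the staggered-vortex state, with its reversal of the staggered current, is confined to a flux window of width $O(\rho^{1+c})$ at every interaction strength. Away from $\pi$ flux, the equivalence extends to the low-lying spectra of finite lattices. Finally, for hard cores with a particular nearest-neighbor attraction, an exact first-order transition between condensates is obtained at every filling.
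\end{abstract}
\maketitle

\section{Introduction}

Optical lattices allow neutral atoms to be subjected to magnetic fluxes of order one flux quantum per plaquette~\cite{Aidelsburger}. Such fluxes can produce several degenerate minima in the lowest band. Interactions then decide how bosons distribute themselves among the minima, and the answer at strong coupling need not be the one found at weak coupling.

A basic example is the square lattice with a checkerboard flux $\pm\phi$, introduced by Lim, Hemmerich, and Morais Smith~\cite{Lim08,Lim10}. They found a uniform superfluid for $|\phi|<\pi$ and a staggered-vortex superfluid for $\pi<\phi<3\pi$. Their evidence for a direct first-order transition between the two is a Hartree ansatz, which presupposes weak interactions. Later work includes mean-field theory for related flux patterns~\cite{Yao}, numerical studies of the $\pi$-flux ladder~\cite{Dhar}, and a treatment of two-atom scattering in the staggered flux~\cite{Troppenz}. Exact diagonalization of small clusters indicates that the two $\pi$-flux condensates survive for hard cores~\cite{Moller}.

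At low density, the usual approach to strong interactions replaces the bare repulsion by two-body scattering amplitudes. This has been done for the ordinary Bose-Hubbard model~\cite{Rancon} and for magnons with several band minima~\cite{Nikuni,Jackeli,Kolezhuk}, without bounds on the many-body corrections. In two dimensions these corrections are a serious concern. All amplitudes have the same leading behavior, of order $1/|\ln\rho|$~\cite{Schick}. The differences that select the phase are of order $1/\ln^2\rho$, as is the first correction to mean-field theory.

The closest rigorous results concern gases without flux. For the planar continuum gas, the leading term of the energy was established in Ref.~\cite{LY}, and the expansion through order $\rho^2/\ln^2\rho$ in Ref.~\cite{Fournais}. For lattice bosons, Ref.~\cite{Mokrzanski} gives the leading term in three dimensions, assuming positive hopping amplitudes.

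This paper treats the staggered-flux model at arbitrary $U$, with errors smaller than every power of $1/|\ln\rho|$. It compares the model directly with a flux-free gas and expands neither. Section~\ref{model} defines the model and states the results. In Sec.~\ref{two}, the two-particle problem is solved in closed form. Section~\ref{finite} proves the equivalence on finite lattices, and Sec.~\ref{thermo} transfers it to the thermodynamic limit. The momentum distribution and the staggered current are obtained in Sec.~\ref{sign}. Section~\ref{exact} describes a solvable point at arbitrary filling, and Sec.~\ref{conc} contains the conclusions.

\section{Dilute limit of the generalized Bose-Hubbard model}\label{model}

\subsection{Model}

We consider $N$ bosons on a periodic $L\times L$ lattice with unit spacing and even $L$. The sites $r=(x,y)$ with even $x+y$ form the sublattice $\mathcal A$, and the others form $\mathcal B$. The Hamiltonian of Ref.~\cite{Lim10} is
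\begin{equation}\label{H}
H=-J\sum_{r\in\mathcal A}\sum_{l=1}^4\left(e^{i\phi(-1)^l/4}a_r^\dag a_{r+e_l}+\mathrm{H.c.}\right)+\frac U2\sum_r n_r(n_r-1),
\end{equation}
where $e_1=-e_3=(1,0)$, $e_2=-e_4=(0,1)$, and $0<U\le\infty$. Its ground-state energy per site has a thermodynamic limit $e(\rho;J,U,\phi)$, which is convex in the density $\rho$~\cite{Ruelle}.

Let $w(r)$ have period two in both directions, with values $1,i,-1,-i$ at $(0,0),(1,0),(1,1),(0,1)$. Multiplying each particle's wave function by $w$ raises $\phi$ by $2\pi$, and complex conjugation reverses $\phi$. It is therefore enough to treat $0\le\phi\le\pi$. The four functions $w^m$, $m=0,1,2,3$, are the order parameters of the four superfluids of Ref.~\cite{Lim10}.

\subsection{Equivalent flux-free gas}

For $|\phi|\le\pi$, set $\tau=|\tan(\phi/4)|$ and define
\begin{equation}\label{star}
J_*=J\cos\frac\phi4,\qquad \frac1{U_*}=\frac1U+\frac{\gamma(\tau)}{J_*},
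\end{equation}
\begin{equation}\label{gamma}
\gamma(\tau)=\frac{\pi\tau^2-(1+\tau)^2\ln(1+\tau)-(1-\tau)^2\ln(1-\tau)}{8\pi(1+\tau^2)} .
\end{equation}
We will prove that there are positive absolute constants $c,\nu,C$, independent in particular of $U$ and $\phi$, for which the following three statements hold.

\emph{(A) Equation of state.} For all sufficiently small $\rho$ and all $|\phi|\le\pi$,
\begin{equation}\label{A}
\left|e(\rho;J,U,\phi)-e(\rho;J_*,U_*,0)\right|\le CJ\rho^{2+c}.
\end{equation}

\emph{(B) Width of the transition.} Let $n_k$ be the momentum distribution, and define
\[
\cK=\frac1N\sum_k(4-2\cos k_x-2\cos k_y)\ex{n_k},\qquad I=\frac1N\ex{\partial H/\partial\phi}.
\]
The quantity $I$ measures the staggered current per particle. For sufficiently small $\rho$ and $|\phi|<\pi$, every sequence of ground states with $N/L^2\to\rho$ satisfies
\begin{equation}\label{B}
\limsup\cK\le C\left(\rho^{1/2}+\frac{\rho^{1+c}}{\pi-|\phi|}\right),\qquad
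\left|I-J\sin\frac\phi4\right|\le CJ\cK .
\end{equation}

\emph{(C) Spectra of finite lattices.} For large $L$, $N\le L^\nu$, and $|\phi|\le\pi$, the ground-state energies of the models $(J,U,\phi)$ and $(J_*,U_*,0)$ differ by at most $CJL^{-2-\nu}$. If $\pi-|\phi|\ge4/L$, the same bound holds level by level for all eigenvalues within $JL^{-2+\nu}$ of $-4J_*N$.

\subsection{Single-particle spectrum}

Until the end of Sec.~\ref{sign}, energies are in units of $J_*$ and are measured from the bottom of the band. On the two sublattice amplitudes of a plane wave, the single-particle Hamiltonian acts as
\begin{equation}
h_\tau(k)=4(1-u\sigma_x-\tau v\sigma_y),\qquad u=\frac{\cos k_x+\cos k_y}2,\quad v=\frac{\cos k_x-\cos k_y}2 .
\end{equation}
Its eigenvalues are $4(1\mp\kappa)$, where $\kappa^2=u^2+\tau^2v^2$. Since $4(1-\kappa)\ge2(1-u^2-v^2)$, we have
\begin{equation}\label{one}
S\le h_\tau\le8,\qquad S\equiv\sin^2k_x+\sin^2k_y,\qquad h_\tau=\tau h_1+(1-\tau)h_0 .
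\end{equation}
Here $h_0$ is the flux-free lattice Laplacian. The quadratic form of $S$ is one quarter of the sum of squared differences over two lattice steps.

A function with momenta close to the four points $\{0,\pi\}^2$ has a unique orthogonal expansion $\sum_m w^mF_m$, with momenta of $F_m$ close to zero. We call $m\in\mathbb Z_4$ the \emph{label}. In the basis $w^me^{ikr}$, the diagonal of $h_\tau$ is
\begin{equation}
(d_0,d_1,d_2,d_3)=4\,(1-u,\;1-\tau u,\;1+u,\;1+\tau u).
\end{equation}
The only off-diagonal entries connect $m$ with $m+2$, and their modulus is at most $4|v|$. For small $k$ we have $|v|\le1-u$, so these entries are at most $C|k|\sqrt{d_md_{m+2}}$. Hence
\begin{equation}\label{rel}
(1-C|k|)\,d\le h_\tau\le(1+C|k|)\,d .
\end{equation}
Labels $0$ and $1$ are the two valleys, which become degenerate at $\tau=1$. Labels $2$ and $3$ have energy at least $4$.

We denote the $N$-boson ground-state energy by $E_N(\tau,U)$ and the limiting energy per site by $\varepsilon(\rho)$. The state with constant amplitude on all configurations without double occupancy has energy $4N(N-1)/(L^2-1)$. Thus, for all $\tau$ and $U$,
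\begin{equation}\label{crude}
0\le E_N\le4N^2/L^2,\qquad 0\le\varepsilon(\rho)\le4\rho^2 .
\end{equation}

\section{Two-particle scattering}\label{two}

\subsection{Pair propagators}

Let $K'$ be small, and let $P^{(i)}$ project particle $i$ onto momenta within $K'$ of $\{0,\pi\}^2$. Distances between momenta are taken in the maximum norm. Let $B$ restrict a two-particle wave function to $r_1=r_2$. For $z\ge0$, consider
\[
B\,(1-P^{(1)}P^{(2)})\,(h^{(1)}+h^{(2)}+z)^{-1}B^\dag
\]
on functions of period two. This operator commutes with the rotation by $\pi/2$ about a plaquette center, under which the $w^m$ have four different eigenvalues. Each $w^m$ is therefore an eigenvector, with an eigenvalue $\Pi_m(z)\ge0$. At $z=0$ we write $\Pi_m=L^{-2}\sum_k'\pi_m(k)$, where the sum runs over the full Brillouin zone with the four neighborhoods removed.

The eigenvectors of $h_\tau(k)$ are $(1,\eta e^{i\vartheta})/\sqrt2$, with $\eta=\pm1$ and $\vartheta=\arg(u+i\tau v)$. For $m=0$, the particles have momenta $\pm k$ and sublattice state $(|\mathcal{AA}\rangle+|\mathcal{BB}\rangle)/\sqrt2$. This state has weight $\frac12\cos^2\vartheta$ on each of the two band pairs with $\eta=\eta'$, and $\frac12\sin^2\vartheta$ on each of the other two. For $m=2$, cosine and sine are exchanged. This gives
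\begin{equation}\label{pi02}
\pi_0=\frac18\left(1+\frac{u^2}{1-\kappa^2}\right),\qquad
\pi_2=\frac18\left(1+\frac{\tau^2v^2}{1-\kappa^2}\right).
\end{equation}

The channel $m=1$ is needed only at $\tau=1$. The momenta are then $k$ and $(\pi,0)-k$, the angle of the second particle is $-\pi/2-\vartheta$, and the sublattice state is $(|\mathcal{AA}\rangle-i|\mathcal{BB}\rangle)/\sqrt2$. The overlaps are $(1+\eta\eta')/\sqrt8$, so that
\[
\pi_1=\frac1{8(1-\kappa^2)}=\pi_0+\pi_2-\frac18 .
\]
The shift $k\to k+(\pi,0)$ exchanges $u^2$ and $v^2$. It follows that
\begin{equation}\label{imm}
\Pi_2=\Pi_0,\qquad \Pi_1\le2\Pi_0\qquad(\tau=1).
\end{equation}
Channels $0$ and $2$ describe collisions within a valley, and channel $1$ describes collisions between valleys. Equation~(\ref{imm}) will exclude any energy gain from mixing the valleys.

\subsection{Renormalized repulsion}

The change of $\pi_0$ caused by the flux is
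\[
\pi_0-\pi_0|_{\tau=0}=\frac{\tau^2u^2v^2}{8(1-u^2)(1-\kappa^2)} .
\]
It lies between $0$ and $1/32$, because $|u|+|v|\le1$ implies $1-\kappa^2\ge2|uv|$. Outside the removed neighborhoods its gradient is at most $CK'^{-4}$. If $\gamma$ denotes its average over the Brillouin zone, then
\begin{equation}\label{shift}
\left|\Pi_0-\Pi_0|_{\tau=0}-\gamma\right|\le C\left(K'^2+L^{-1}K'^{-4}\right).
\end{equation}

To evaluate $\gamma$, put $p,q=(k_x\pm k_y)/2$ and $Y=(1-\tau^2\sin^2p)^{1/2}$. Then $u=\cos p\cos q$ and $1-\kappa^2=\sin^2p\cos^2q+Y^2\sin^2q$. Averaging over $q$ yields
\[
4\pi\gamma=\int_0^{\pi/2}dp\left[\frac{\cos^2p\,(Y-\sin p)}{\sin p\,(\cos^2p-\tau^2\sin^2p)}-\frac1{\sin p}+1\right].
\]
For $0<\tau<1$ we split the first numerator and take principal values. The term without $Y$ gives $-\pi/[2(1+\tau^2)]$. The substitution $t=\cos p/Y$ turns the term with $Y$ into the integral over $0<t<1$ of
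\[
\frac1{1-t^2}+\frac{\tau^2}{1+\tau^2}\left(\frac1{t^2-\tau^2}-\frac1{1-\tau^2t^2}\right).
\]
The divergence of its first term cancels that of $-1/\sin p$ and leaves $-\frac12\ln(1-\tau^2)$. Altogether,
\[
4\pi\gamma=\frac{\pi\tau^2}{2(1+\tau^2)}-\frac12\ln(1-\tau^2)-\frac{2\tau\,\mathrm{artanh}\,\tau}{1+\tau^2},
\]
which is Eq.~(\ref{gamma}). The endpoints follow by continuity. Note that $\gamma$ is non-negative and Lipschitz continuous on $[0,1]$.

\section{Equivalence on finite lattices}\label{finite}

In this section we prove (C). We set $\lambda=L^{-2}$ and assume $N\le L^\nu$, with $\nu$ fixed at the end. The notations $A\lesssim A'$ and $A=O(A')$ mean $|A|\le C(N\ln L)^CA'$. We take $U$ finite. All bounds are uniform in $U$, so hard cores follow by letting $U\to\infty$ at fixed $L$. Wave functions need not be symmetric unless this is stated.

\subsection{Variational principle for the resolvent}

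Write $H=H_0+V$, with $H_0=\sum_ih^{(i)}$ and $V=U\sum_{i<j}B_{ij}^\dag B_{ij}$. Put $G=(H_0+\lambda)^{-1}$ and $R=\lambda(H+\lambda)^{-1}$. For a source $f$ and a family of pair amplitudes $\xi=(\xi_{ij})$, define
\begin{equation}
\cF(f,\xi)=\Big\|G^{1/2}\Big(\lambda f-\sum_{i<j}B_{ij}^\dag\xi_{ij}\Big)\Big\|^2+\frac1U\sum_{i<j}\|\xi_{ij}\|^2 .
\end{equation}
The amplitude $\xi_{ij}$ depends on the position of the pair and on the positions of the $N-2$ spectators. Completing the square gives
\begin{equation}\label{var}
\min_\xi\cF(f,\xi)=\lambda\ex{f,Rf},
\end{equation}
with the minimum at $\xi_{ij}=UB_{ij}\Psi$, where $\Psi=Rf$. This is a variational form of the resolvent formula used for contact interactions~\cite{contact}.

By Eq.~(\ref{one}), $B_{ij}GB_{ij}^\dag$ is bounded by the diagonal element of $(S+\lambda)^{-1}$, which is at most $C\ln L$. Replacing the minimizer $\xi$ by $\xi'$ therefore raises $\cF$ by $O(\tn{\xi-\xi'}^2)$, where $\tn\xi^2=(1+U^{-1})\|\xi\|^2$.

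\subsection{Smoothness of the pair amplitudes}

The wave function varies on the lattice scale near a collision. We now show that the pair amplitudes nevertheless vary slowly.

Let $\|f\|=1$ and $\cE(\Phi)=\ex{\Phi,(H+\lambda)\Phi}$. Then $\|\Psi\|\le1$ and $\cE(\Psi)\le\lambda$. Every $\Phi$ satisfies
\begin{equation}\label{contact}
\tn{UB_{12}\Phi}^2\lesssim\cE(\Phi)+\|(H+\lambda)\Phi\|^2 .
\end{equation}
Indeed, $U\|B_{12}\Phi\|^2\le\cE(\Phi)$. Moreover, $\|UB_{12}\Phi\|\le\|V\Phi\|\le\|(H+\lambda)\Phi\|+\|(H_0+\lambda)\Phi\|$, and $\|(H_0+\lambda)\Phi\|^2\le(8N+1)\cE(\Phi)$. In particular, $\tn\xi^2\lesssim\lambda$.

\subsubsection{A spectator close to another particle}

Fix $j\ne3$, and let $X^2=|r_1-r_2|^2+|r_3-r_j|^2$, with distances taken on the torus. Hardy's inequality on $\mathbb Z^4$ bounds $\sum_n|\Phi(n)|^2/(1+|n|^2)$ by a constant times the sum of squared nearest-neighbor differences~\cite{Hardy}. We apply it in the variables $(r_1,r_3)$, or $(r_2,r_3)$ if $j=1$, on each sublattice of spacing two and after a cutoff on the scale $L$. With Eq.~(\ref{one}), this gives
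\begin{equation}\label{hardy}
\|\Phi/(1+X)\|^2\le C\,\cE(\Phi),
\end{equation}
where $C$ is independent of $N$.

Following Agmon's method~\cite{Agmon}, we introduce a weight
\[
g=(1+X^2/D^2)^{-s/2},\qquad D=L^{3/4},\qquad 0<s<1 .
\]
It depends on at most four particles and changes by at most $Csg/(1+X)$ in one hop. The localization identity
\[
\cE(g\Psi)=\mathrm{Re}\ex{g^2\Psi,(H+\lambda)\Psi}+\tfrac12\ex{\Psi,[g,[H_0,g]]\Psi}
\]
and Eq.~(\ref{hardy}) imply $\cE(g\Psi)\le\lambda\|g\Psi\|+Cs^2\cE(g\Psi)$. We fix $s$ so that $Cs^2\le1/2$. This choice is independent of $N$.

By H\"older's inequality and Eq.~(\ref{hardy}),
\[
\|g\Psi\|^2\le\Big\langle\Psi,\frac{D^2}{D^2+X^2}\Psi\Big\rangle^{s}\le C(D/L)^{2s}.
\]
Hence $\cE(g\Psi)\le C\lambda L^{-s/4}$. We also have $(H+\lambda)g\Psi=\lambda gf+[H_0,g]\Psi$, and $\|[H_0,g]\Psi\|^2\le C\cE(g\Psi)$ by Eq.~(\ref{hardy}). Equation~(\ref{contact}) now gives
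\begin{equation}\label{close}
\tn{g\xi_{12}}^2\lesssim\lambda L^{-s/4}.
\end{equation}

\subsubsection{An isolated spectator}

Let $\theta=\prod_{j\ne3}\theta_0(|r_3-r_j|/D)$, where $0\le\theta_0\le1$ is smooth, vanishes below $1/2$, and equals one above $1$. The first and second differences of $\theta$ are $O(D^{-1})$ and $O(D^{-2})$.

In Eq.~(\ref{H}), the hops in the directions $e$ and $-e$ from a given site have the same amplitude. Consequently, $[h^{(i)},\theta]\Psi$ consists of first differences of $\theta$ times two-step differences of $\Psi$, and second differences of $\theta$ times $\Psi$. By Eq.~(\ref{one}),
\[
\|[h^{(i)},\theta]\Psi\|\lesssim D^{-1}L^{-1}+D^{-2}\lesssim L^{-3/2}.
\]
Put $\Phi=h^{(3)}\theta\Psi$. Since $\|h^{(3)}\Psi\|^2\le8\lambda$, we have $\|\Phi\|\lesssim L^{-1}$. On the support of $\theta$, one hop cannot bring particle $3$ onto another particle. Thus $[V,h^{(3)}]\theta\Psi=0$, and
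\[
(H+\lambda)\Phi=h^{(3)}\left(\lambda\theta f+[H_0,\theta]\Psi\right).
\]
The right-hand side has norm $O(L^{-3/2})$, so $\cE(\Phi)\lesssim L^{-5/2}$. Equation~(\ref{contact}) gives $\tn{h^{(3)}\theta\xi_{12}}^2\lesssim\lambda L^{-1/2}$.

On the support of $(1-\theta)\xi_{12}$, at least one of the weights $g$ satisfies $g^2\ge1/2$. Adding Eq.~(\ref{close}) for all $j$, we obtain
\begin{equation}\label{smooth}
\tn{h^{(3)}\xi_{12}}^2\lesssim\lambda L^{-s/4}.
\end{equation}
The same bound holds for every pair and every spectator.

\subsubsection{Truncation}

Set $K=L^{-s/32}$ and $K'=K^{1/5}$. We call $f$ \emph{smooth} if the momentum of every particle is within $K$ of $\{0,\pi\}^2$. We call $\xi$ smooth if this is true of every spectator and the momentum of the pair is within $2NK$ of $\{0,\pi\}^2$. A smooth $f$ or $\xi$ is \emph{polarized} if all its labels are zero.

Let $f$ be smooth, and let $\xi'$ be obtained from the minimizer by projecting all spectators onto the momenta just specified. Total momentum is conserved modulo $\pi$, so $\xi'$ is smooth. The projectors commute with $h_\tau$, and $h_\tau\ge K^2/C$ on their complements. Equation~(\ref{smooth}) therefore gives $\tn{\xi-\xi'}^2\lesssim\lambda K^4$, and hence
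\begin{equation}\label{trunc}
\cF(f,\xi')=\lambda\ex{f,Rf}+O(\lambda K),\qquad\tn{\xi'}^2\lesssim\lambda .
\end{equation}
If $\tau=0$ and $f$ is polarized, we project the spectators onto momenta within $K$ of zero instead. Momentum is then conserved modulo $2\pi$, so Eq.~(\ref{trunc}) holds with a polarized $\xi'$. For general $\|f\|$, the error terms carry a factor $\|f\|^2$.

\subsection{Separation of low and high momenta}

Let $f$ and $\xi$ be smooth, with $\|f\|=1$ and $\tn\xi^2\lesssim\lambda$. We write $f_{\mathbf m}$ for the component with labels $\mathbf m=(m_1,\dots,m_N)$. Similarly, $\xi_{ij}^{n,\mathbf m'}$ has pair label $n$ and spectator labels $\mathbf m'$. The projector $P=\prod_iP^{(i)}$ commutes with $G$, and we evaluate $\cF$ separately on its range and its complement.

On the range of $P$, Eq.~(\ref{rel}) allows us to replace $H_0+\lambda$ by the diagonal operator $\mathcal D_{\mathbf m}=\lambda+\sum_id_{m_i}(k_i)$. The relative error is at most $CK'$, and this part of $\cF$ is $O(\lambda)$. Since $w^{m_i}w^{m_j}=w^{m_i+m_j}$, a pair with label $n$ contributes equally to all $(m_i,m_j)$ with $m_i+m_j=n$ modulo $4$. Counting the retained relative momenta gives
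\begin{equation}\label{count}
\|PB_{ij}^\dag\xi_{ij}\|^2\le CK'^2\|\xi_{ij}\|^2 .
\end{equation}

On the complement, $f$ does not contribute. In $(1-P)B_{ij}^\dag\xi_{ij}$, both particles $i$ and $j$ have momenta farther than $K'-2NK>K$ from $\{0,\pi\}^2$. For any other pair, one of them is a spectator. Since $G$ conserves each momentum modulo $\pi$, there are no cross terms between different pairs.

For a single pair, $B_{ij}(1-P)GB_{ij}^\dag$ is an average over the relative momentum of resolvents bounded by $CK'^{-2}$. We set $\lambda$, the pair momentum, and the spectator momenta to zero, keeping the labels. By the resolvent identity, each term changes by $O(KK'^{-4})=O(K')$. The summation region changes by a fraction $O(KK')$ of the zone, which gives a smaller error. What remains is the operator of Sec.~\ref{two}, evaluated at $z_{\mathbf m'}=\sum_ld_{m'_l}(0)$.

Collecting the two parts, we find
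\begin{align}\label{normal}
\cF(f,\xi)={}&\sum_{\mathbf m}\Big\|\mathcal D_{\mathbf m}^{-1/2}P_0\Big(\lambda f_{\mathbf m}-\sum_{i<j}B_{ij}^\dag\xi_{ij}^{m_i+m_j,\mathbf m_{ij}}\Big)\Big\|^2\nonumber\\
&+\sum_{i<j}\sum_{n,\mathbf m'}\left[\frac1U+\Pi_n(z_{\mathbf m'})\right]\big\|\xi_{ij}^{n,\mathbf m'}\big\|^2+O(\lambda K').
\end{align}
Here $P_0$ restricts all momenta to within $K'$ of zero, and $\mathbf m_{ij}$ is $\mathbf m$ without the entries $i$ and $j$. Every displayed term is non-negative. If $f$ has only labels $0$ and $1$, Eq.~(\ref{count}) shows that the terms of the first sum containing a label $2$ or $3$ total $O(\lambda K'^2)$.

\subsection{Comparison of the two models}

Quantities of the flux-free model with repulsion $U_*$ will carry a star.

\subsubsection{One valley}

Let $f$ and $\xi$ be polarized. The only significant term in the first sum of Eq.~(\ref{normal}) has $\mathbf m=0$, and it does not depend on $\tau$. The coefficient in the second sum is $1/U+\Pi_0$, which by Eqs.~(\ref{star}) and (\ref{shift}) agrees with its starred counterpart up to $O(K')$. Thus $\cF(f,\xi)=\cF_*(f,\xi)+O(\lambda K')$.

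Using the truncated minimizer of $\cF_*$ as a trial amplitude in Eq.~(\ref{var}), we obtain $\ex{f,Rf}\le\ex{f,R_*f}+O(K')$.

Conversely, take the truncated minimizer of $\cF$. In Eq.~(\ref{normal}), discard all terms except those with vanishing labels. This can only lower the result, and the retained terms involve only the polarized part $\zeta$ of the amplitude. They equal $\cF_*(f,\zeta)+O(\lambda K')$, and $\cF_*(f,\zeta)\ge\lambda\ex{f,R_*f}$. Therefore, for every $\tau\in[0,1]$ and every normalized polarized $f$,
\begin{equation}\label{pol}
\ex{f,Rf}=\ex{f,R_*f}+O(K').
\end{equation}

\subsubsection{Two valleys}

Now let $\tau=1$, and let $f$ be normalized, smooth, and symmetric, with labels in $\{0,1\}$. Regard each $f_{\mathbf m}$ as a polarized source for the flux-free model, and let $\zeta_{ij}^{\mathbf m}$ be its truncated minimizer.

Exchanging $m_i$ and $m_j$ exchanges $r_i$ and $r_j$ in $f_{\mathbf m}$, and hence in $R_*f_{\mathbf m}$. It leaves $\zeta_{ij}^{\mathbf m}$ unchanged, because this amplitude is evaluated at $r_i=r_j$. We may therefore define a trial amplitude for the flux model by
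\[
\xi_{ij}^{m_i+m_j,\mathbf m_{ij}}=\zeta_{ij}^{\mathbf m},
\]
with all other components zero.

Since $d_1=d_0$, the first sum in Eq.~(\ref{normal}) agrees with the sum over $\mathbf m$ of the flux-free expressions, up to $O(\lambda K'^2)$. In the second sum, $z_{\mathbf m'}=0$. For a fixed pair and fixed spectator labels, Eq.~(\ref{imm}) gives
\[
\Big(\frac1U+\Pi_0\Big)\big(\|\zeta^{00}\|^2+\|\zeta^{11}\|^2\big)+\Big(\frac1U+\Pi_1\Big)\|\zeta^{01}\|^2
\le\Big(\frac1U+\Pi_0\Big)\sum_{m_i,m_j}\|\zeta^{m_im_j}\|^2 .
\]
The errors are proportional to $\sum_{\mathbf m}\|f_{\mathbf m}\|^2=1$. Consequently,
\begin{equation}\label{mix}
\ex{f,Rf}\le\sum_{\mathbf m}\ex{f_{\mathbf m},R_*f_{\mathbf m}}+O(K')\le\frac{\lambda}{E_N^*+\lambda}+O(K').
\end{equation}
The individual $f_{\mathbf m}$ need not be symmetric. The last inequality holds because the flux-free Hamiltonian has non-positive off-diagonal elements. The modulus of any absolute ground state, summed over permutations, is then a bosonic ground state. This is the argument by which Eisenberg and Lieb proved polarization for spin-independent forces~\cite{EL}.

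\subsubsection{Energies}

By Eq.~(\ref{crude}), all ground-state energies are $O(\lambda)$. An error $O(K')$ in $\lambda/(E_N+\lambda)$ is therefore an error $O(\lambda K')$ in $E_N$.

Let $Q$ project onto polarized states. Equations~(\ref{one}) and (\ref{rel}) imply
\begin{equation}\label{gap}
H\ge C^{-1}\min(K^2,1-\tau)\,(1-Q).
\end{equation}
The flux-free ground state thus has weight $1-O(\lambda K^{-2})$ in the range of $Q$. Inserting its normalized projection into Eq.~(\ref{pol}) gives $E_N\le E_N^*+O(\lambda K')$ for every $\tau$. For the reverse inequality there are three cases.

First, let $1-\tau\ge1/L$. Equation~(\ref{gap}) gives $\|(1-Q)R(1-Q)\|\le C\lambda L$, and likewise for $R_*$. Since $0\le R,R_*\le1$, Eq.~(\ref{pol}) implies
\begin{equation}\label{norm}
\|R-R_*\|\lesssim K' .
\end{equation}
By the min-max principle, all corresponding eigenvalues of $R$ and $R_*$ in the bosonic sector agree to this accuracy. This case includes $\pi-|\phi|\ge4/L$.

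Second, let $\tau=1$. By Eqs.~(\ref{one}) and (\ref{rel}), the ground state has weight $1-O(\lambda K^{-2})$ on smooth states with labels in $\{0,1\}$. Equation~(\ref{mix}) then gives $E_N\ge E_N^*-O(\lambda K')$.

Third, let $0<1-\tau<1/L$. Equation~(\ref{one}) gives $E_N(\tau,U)\ge\tau E_N(1,U)$. Applied to a ground state $\Phi$, the Hellmann-Feynman theorem and Eq.~(\ref{contact}) give
\begin{equation}\label{lip}
\left|\frac{\partial E_N}{\partial(1/U)}\right|=\sum_{i<j}\|UB_{ij}\Phi\|^2\lesssim\lambda
\end{equation}
for almost every $U$. Since $\gamma$ is Lipschitz continuous, this case follows from the second, with an additional error $O(\lambda/L)$.

Finally, $K'=L^{-s/160}$ is a fixed negative power of $L$. We choose $\nu$ so small that $(N\ln L)^CL^{2\nu}K'\le L^{-\nu}$ for $N\le L^\nu$ and large $L$. The factor $L^{2\nu}$ allows for converting Eq.~(\ref{norm}) into a bound on levels up to $L^{-2+\nu}$. This proves (C).

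\section{Thermodynamic limit}\label{thermo}

\subsection{Localization}

We use two standard constructions, the passage from periodic to Dirichlet boxes~\cite{Robinson} and localization by a partition of unity~\cite{Lewin}. Let $\ell\ll L'$ be even integers. A product of one-dimensional cosine ramps gives a real function $\chi$, supported in a square of side $L'+\ell$, such that
\[
\sum_{n\in\mathbb Z^2}\chi(r+nL')^2=1,\qquad
\sum_{n\in\mathbb Z^2}\left[\chi(r+e_l+nL')-\chi(r+nL')\right]^2\le\frac C{\ell^2}.
\]

For an upper bound, take $L'=L$. Extend a ground state of the torus periodically and multiply it by $\prod_i\chi(r_i)$. This preserves the norm, does not increase the interaction energy, and increases the kinetic energy by at most $CN/\ell^2$. Repeating the state with period $L_+=L+2\ell$ gives
\begin{equation}\label{up}
L_+^2\,\varepsilon(N/L_+^2)\le E_N+CN/\ell^2 .
\end{equation}

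For a lower bound, take $L'=L_-=L-2\ell$. In a large system, assign each particle to box $n$ with amplitude $\chi(r-nL_-)$. This is an isometry, and it changes the kinetic energy by at most $C/\ell^2$ per particle. Drop the non-negative interaction between particles assigned to different boxes. The state is symmetric within each box, and each box fits into the torus of side $L$. Hence
\begin{equation}\label{low}
E_N\ge\mu'N-A\ \text{ for all }N\quad\Longrightarrow\quad\varepsilon(\rho)\ge\mu'\rho-A/L_-^2-C\rho/\ell^2 .
\end{equation}

Large particle numbers in a box are controlled by
\begin{equation}\label{super}
E_N\ge(N/N_0)E_{N_0}\qquad(N\ge N_0).
\end{equation}
To see this, express the energy through the $N_0$-particle reduced density matrix and use $V\ge0$.

\subsection{Equation of state}

Consider two of our models, denoted by I and II. Suppose that $E_N^{\rm I}\ge E_N^{\rm II}-\Delta$ for $N\le N_0=\lfloor L^\nu\rfloor$, where $\Delta=CL^{-2-\nu}$.

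Let $\mu\rho'-p$ be a supporting line of the convex function $\varepsilon^{\rm II}(\rho')$ at $\rho'=\rho$. Equation~(\ref{crude}) gives $0\le\mu\le16\rho$ and $0\le p\le16\rho^2$. By Eq.~(\ref{up}),
\[
E_N^{\rm I}\ge(\mu-C/\ell^2)N-A,\qquad A=pL_+^2+\Delta,\qquad N\le N_0 .
\]
By Eq.~(\ref{super}), this holds for all $N$ once the slope is lowered by $A/N_0$. Equation~(\ref{low}) then gives
\begin{equation}
\varepsilon^{\rm I}(\rho)\ge\varepsilon^{\rm II}(\rho)-C\left(\frac\rho{\ell^2}+\frac{\rho^2\ell}L+\frac{\rho^3L^2+\rho\Delta}{N_0}+\frac\Delta{L^2}\right).
\end{equation}
We choose the even integers $L$ and $\ell$ nearest to $\rho^{-1/2-\nu/5}$ and $\rho^{-1/2-\nu/10}$. Every error term is then at most $C\rho^{2+c}$, with $c=\nu/10$. By (C), the argument applies to the flux model and its flux-free counterpart in either order. This proves (A).

\section{Experimental signatures}\label{sign}

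Ballistic expansion measures $\ex{n_k}$, and hence the quantity $\cK$, which is the expectation value of $h_0$ per particle. To bound it, we compare the models with parameters $(\tau,U)$ and $(1,U)$. Equation~(\ref{one}) gives
\[
H_{\tau,U}\ge\tau H_{1,U}+(1-\tau)\sum_ih_0^{(i)} .
\]
Taking the expectation value in a ground state of $H_{\tau,U}$ and passing to the limit, we find
\begin{equation}\label{K}
(1-\tau)\,\rho\,\limsup\cK\le\varepsilon_\tau(\rho)-\tau\varepsilon_1(\rho).
\end{equation}

If $1-\tau>\rho^{1/2}$, Eqs.~(\ref{crude}) and (\ref{K}) give $\limsup\cK\le4\rho^{1/2}$.

If $1-\tau\le\rho^{1/2}$, then $1-\tau\le L^{-1/2}$ for the box size used in Sec.~\ref{thermo}. Statement (C) and Eq.~(\ref{lip}) show that $|E_N(\tau,U)-E_N(1,U)|\le CL^{-2-\nu}$, after decreasing $\nu$ if necessary. The argument of Sec.~\ref{thermo} then gives $|\varepsilon_\tau-\varepsilon_1|\le C\rho^{2+c}$. The right-hand side of Eq.~(\ref{K}) is therefore at most $C\rho^{2+c}+4(1-\tau)\rho^2$. Since $1-\tau\ge(\pi-|\phi|)/4$, the first bound in Eq.~(\ref{B}) follows.

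For the current we restore $J$ and set $\alpha=\phi/4$. The hopping operator is $-J(T_1\cos\alpha+T_2\sin\alpha)$, where $T_1=4u\sigma_x=4-h_0$ and $T_2=4v\sigma_y$. Positivity of $h_1$ and of its complex conjugate gives $\pm T_2\le h_0$. Therefore,
\[
I=\frac J4\ex{T_1\sin\alpha-T_2\cos\alpha},\qquad
|I-J\sin\alpha|\le\frac J4\left(|\sin\alpha|+\cos\alpha\right)\cK,
\]
where the expectation value is per particle. This completes the proof of (B).

The fraction of atoms with momentum larger than $k_0$ is at most $C\cK/k_0^2$. When $\pi-|\phi|\gg\rho^{1+c}$, almost all atoms are thus near $k=0$. By the symmetry $\phi\to2\pi-\phi$, at the same distance above $\pi$ almost all are near $(\pi,0)$ and $(0,\pi)$, the Fourier components of $w$. Across the intervening window, $I$ changes from $J/\sqrt2$ to $-J/\sqrt2$, up to small corrections. This holds for every $U$, including hard cores.

\section{A solvable point at arbitrary filling}\label{exact}

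The transition can be obtained exactly if an attraction $-W\sum_{\ex{rr'}}n_rn_{r'}$ is added to the hard-core Hamiltonian~(\ref{H}). The method is a decomposition into positive clusters, as used for other frustrated XXZ models~\cite{clusters}.

Take $W=2J\cos\alpha$, and add the constant $4JN\cos\alpha$. The Hamiltonian is then a sum over the plaquettes whose lower left corner lies in $\mathcal A$. Each plaquette contributes
\begin{equation}
J\sum_{j=1}^4\left[\cos\alpha\,(n_j-n_{j+1})^2-\left(e^{-i\alpha}a_j^\dag a_{j+1}+\mathrm{H.c.}\right)\right].
\end{equation}
The empty and the full plaquette have energy zero. With one particle or one hole, the eigenvalues are $2J[\cos\alpha-\cos(\alpha+m\pi/2)]$. With two particles, the rotation-invariant sector has eigenvalues $0$ and $6J\cos\alpha$, and two further states have energy $2J\cos\alpha$. The remaining sector has the matrix
\[
2J\begin{pmatrix}\cos\alpha&\sqrt2\sin\alpha\\ \sqrt2\sin\alpha&2\cos\alpha\end{pmatrix},
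\]
with determinant $8J^2\cos2\alpha$.

For $|\phi|\le\pi$, each plaquette term is therefore non-negative. It also annihilates all states symmetric in its four sites. Hence $(\sum_ra_r^\dag)^N|0\rangle$ is an exact ground state at every filling.

At $\phi=\pi$ and $W=\sqrt2J$, the staggered-vortex state $(\sum_rw(r)a_r^\dag)^N|0\rangle$ is a ground state as well. Both states have $|\ex{a_r^\dag a_{r'}}|\to\rho(1-\rho)$ for all $r\ne r'$. Using them as trial states at fixed $W=\sqrt2J$ gives
\begin{equation}
e(\phi)\le e(\pi)-\frac J{\sqrt2}\rho(1-\rho)|\phi-\pi|+CJ(\phi-\pi)^2 .
\end{equation}
The energy thus has a true cusp at $\phi=\pi$ for every $0<\rho<1$. This point is special in that $e(\pi)$ is linear in $\rho$, so the compressibility is infinite.

\section{Discussions and Conclusions}\label{conc}

The dilute staggered-flux gas was shown to have the equation of state of an ordinary Bose-Hubbard gas, with an error that is smaller than $\rho^2$ by a power of the density. The replacement $J\to J\cos(\phi/4)$, familiar from mean-field theory~\cite{Lim10}, remains valid at arbitrary repulsion when it is accompanied by the change of $U$ in Eq.~(\ref{star}). For example, $\gamma(1)=1/16-(\ln2)/4\pi$, so hard-core bosons at $\pi$ flux correspond to flux-free bosons with $U_*\approx96J$. Any expansion of the flux-free energy in $1/|\ln\rho|$ carries over term by term. For hard cores, particle-hole symmetry gives the same conclusions near unit filling.

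The same estimate controls the transition. In a scattering-amplitude description, miscible valleys would produce an intermediate phase with a width of order $\rho/\ln^2\rho$ in the flux. Statement (B) excludes such a phase, and any other whose width is $\rho$ times a power of $1/|\ln\rho|$. The underlying reason is Eq.~(\ref{imm}), which makes collisions between the valleys at least as costly as collisions within one valley for every $U$.

Two stronger statements have not been proved for the model with only onsite repulsion. The window of width $O(\rho^{1+c})$ has not been shown to vanish at fixed density, and the concentration of the momentum distribution does not imply off-diagonal long-range order. An exact cusp and long-range order were obtained only at the solvable point of Sec.~\ref{exact}. The exponent $c$ given by the proof is small, and no attempt was made to optimize it.

\end{document}
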